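\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lc}{lc}

\title{Linear-Time Insertion-Deletion Codes and\\ Edit Distance Indexing with $O(1/\eps^2)$ Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-indexing scheme is a string $I$ with the following property: once $I$ is attached symbol by symbol to a string $S$ of length $n$, the edit distance from the result to any other string can be quickly approximated within a factor $1+\eps$. Haeupler, Rubinstein, and Shahrasbi constructed such schemes with running time $O_\eps(n\poly(\log n))$ over an index alphabet of size $\exp(O(\eps^{-3}\log(1/\eps)))$.

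We give a deterministic scheme that runs in \emph{linear} time, $n\cdot\poly(1/\eps)$, over an index alphabet of size $O(1/\eps^2)$. It reads the symbols of $S$ only through equality tests. For deterministic algorithms of this kind the alphabet size is optimal up to a constant factor: with at most $1/(256\eps^2)$ index symbols, quadratically many tests are necessary. With $\poly(1/\eps)$ index symbols, we obtain running time $O(n)$, with no dependence on $\eps$, for all $\eps\ge1/\sqrt{\log n}$.

As a consequence, we obtain codes of rate $1-\delta-\eps$ over a constant alphabet that correct a $\delta$ fraction of insertions and deletions and are both encodable and decodable in linear time.
\end{abstract}

\section{Introduction}

A code is judged by the redundancy it spends on a given amount of noise and by the time it takes to encode and decode. The Singleton bound limits the former, and the time needed to read the input limits the latter. This paper shows that codes for insertions and deletions can approach the first limit while meeting the second up to a constant factor. The main step is an algorithm for edit distance.

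\subsection{Linear-Time Codes}
For substitutions and erasures the corresponding question was settled two decades ago. Spielman~\cite{Spi96} constructed asymptotically good codes with linear-time encoders and decoders. Guruswami and Indyk~\cite{GI05} kept the linear running time and brought the rate arbitrarily close to the Singleton bound.

\subsection{Codes for Insertions and Deletions}
Insertion-deletion codes go back to Levenshtein~\cite{Lev66}, and the first efficient, asymptotically good ones are due to Schulman and Zuckerman~\cite{SZ99}. Haeupler and Shahrasbi~\cite{HS17} reached rate $1-\delta-\eps$ for an error fraction $\delta$ by attaching a \emph{synchronization string} to each word of an ordinary code. Their decoder takes quadratic time, or linear time if the channel only inserts or only deletes. Near-linear decoding of mixed errors was obtained at rate $1-3\delta-\eps$ in~\cite{HS18}, and then at rate $1-\delta-\eps$ by Haeupler, Rubinstein, and Shahrasbi~\cite{HRS19}. To our knowledge, their $O_\eps(n\poly(\log n))$ bound has not been improved since. See~\cite{HS21} for a survey.

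\subsection{The Cost of Edit Distance Computations}
The expensive part of these decoders is aligning the received string with the synchronization string, which is an edit distance computation.\footnote{As in~\cite{HRS19}, $\ED$ in our theorems counts insertions and deletions only. Most of the general-purpose algorithms cited in this subsection are stated for the variant that also allows substitutions.} Masek and Paterson~\cite{MP80} saved logarithmic factors over the quadratic dynamic program. Saving a polynomial factor in the exact problem would refute the Strong Exponential Time Hypothesis~\cite{BI15}.

\subsubsection*{Approximation for arbitrary strings}
Chakraborty et al.~\cite{CDGKS18} gave a constant-factor approximation in truly subquadratic time, and Andoni and Nosatzki~\cite{AN20} brought the exponent arbitrarily close to one. Mao and Rubinstein~\cite{MR26} achieved the factor $1+\eps$ in time $n^2/2^{\log^{\Omega(1)}n}$. A recent preprint of OpenAI~\cite{OAI26} announces the factor $1+\eps$ in expected time $n^{1+o(1)}$ for each fixed $\eps$. All of these algorithms are randomized, and none of these bounds is linear. Gorbachev~\cite{Gor26} lists even a deterministic constant-factor approximation in truly subquadratic time as an open problem.

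\subsubsection*{Approximation for structured strings}
Kuszmaul~\cite{Kus19} approximates the distance between a pseudorandom string and an arbitrary one within a constant factor in near-linear time. The work closest to ours is~\cite{HRS19}, where the structure comes from an index that can be attached to any string. Its main theorem gives a deterministic $(1+\eps)$-approximation in $O_\eps(n\poly(\log n))$ time, with $O(\eps^{-3}\log(1/\eps))$ index bits per symbol. A randomized variant takes $O(n\log^{\eps_0}n)$ time for any fixed $\eps_0>0$, at the price of an additive error linear in $n$. That paper also shows that better list-recoverable codes would lead to time $O_\eps(n\poly(\log\log n))$.

We remove all superlinear factors, without needing new list-recoverable codes, and shorten the index to $2\log(1/\eps)+O(1)$ bits per symbol.

\section{Our Results}

For strings $S$ and $I$ of equal length, $S\times I$ is the string whose $i$th symbol is $(S_i,I_i)$. We call the two components of a symbol its \emph{content} and its \emph{index}. The next definition is from~\cite{HRS19}, except that we let the second string have any length.

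\begin{definition}[Indexing Scheme]
An \emph{$\eps$-indexing scheme} consists of a string $I\in\Gamma^n$ and an algorithm. Given $S\in\Sigma^n$ and $S'\in(\Sigma\times\Gamma)^m$, for any alphabet $\Sigma$, the algorithm transforms $S\times I$ into $S'$ using at most $(1+\eps)\ED(S\times I,S')$ insertions and deletions.
\end{definition}

Throughout, $n\ge4$ and logarithms are binary. Our algorithms are deterministic and run on a word RAM with $\Theta(\log(n+m+1/\eps))$-bit words. They access contents only through unit-cost equality tests. The constants in $O(\cdot)$ and $\poly(\cdot)$ are absolute unless a subscript says otherwise. Here is our main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ and every $n$, there is an $\eps$-indexing scheme of length $n$ with $|\Gamma|=O(1/\eps^2)$ and running time $(n+m)\poly(1/\eps)$. The string $I$ can be constructed in time $O(n)+2^{\poly(1/\eps)}$.
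\end{theorem}

The last term pays for a one-time search for a table of size $\poly(1/\eps)$ that depends on $\eps$ alone. A random table works with probability $1-2^{-\Omega(1/\eps)}$.

If the alphabet is smaller by a sufficiently large constant factor, the complexity jumps from linear to quadratic.

\begin{theorem}\label{thm:lower}
Let $I\in\Gamma^n$ be any string with $q=|\Gamma|\le1/(256\eps^2)$ and $n\ge4\sqrt q$. Consider a deterministic algorithm that accesses contents only through equality tests and, for all $S,S'$ of length $n$ with $|\Sigma|=2n$, outputs a number between $\ED(S\times I,S')$ and $(1+\eps)\ED(S\times I,S')$. It makes at least $n^2/(128q)$ tests on some input.
\end{theorem}

If the alphabet is polynomially larger, the running time no longer depends on the accuracy, even when $\eps$ tends slowly to zero.

\begin{theorem}\label{thm:fast}
For every $\eps\in(0,1)$ and every $n$, there is an $\eps$-indexing scheme of length $n$ with $|\Gamma|=\poly(1/\eps)$ that makes at most $m$ equality tests. It runs in time $O(n+m)$ if $\eps\ge1/\sqrt{\log n}$, and in time $(n+m)\poly(1/\eps)$ otherwise. The string $I$ can be constructed in time $O(n)+\poly(1/\eps)$.
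\end{theorem}

\subsection{Applications}
Our index turns any code for substitutions and erasures into a code for insertions and deletions, and adds only linear time to its decoder. This improves the decoding time of the codes in~\cite{HS17,HRS19} to linear.

\begin{theorem}\label{thm:codes}
For all $\delta\in(0,1)$ and $\eps\in(0,1/2)$, there is an explicit family of codes of rate greater than $1-\delta-\eps$, over an alphabet of size $\exp(O_\delta(\eps^{-4}\log(1/\eps)))$, that correct $\delta n$ insertions and deletions at block length $n$. Encoding and decoding take $O_{\delta,\eps}(n)$ time.
\end{theorem}

Theorem~\ref{thm:conversion} also converts list-recoverable codes into list-decodable insertion-deletion codes with linear overhead. There the total time is linear only if the given list-recovery algorithm runs in linear time.

\subsection{Other Results, Techniques, and Organization of the Paper}
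All our upper bounds come from one repositioning algorithm, Theorem~\ref{thm:reposition}. It guesses a single original position for each received symbol. After $k$ insertions and deletions, it misplaces at most $\eps k/2$ of the surviving symbols, and one index over $\poly(1/\eps)$ symbols serves all $k$. By comparison, the global decoders of~\cite{HS17,HRS19} bound the number of misplaced symbols by a small fraction of $n$. That gives a bound of the same kind when $k$ is a fixed fraction of $n$. Having it for every $k$ is what reduces a multiplicative approximation of edit distance to a longest increasing subsequence problem.

We keep the outline of~\cite{HRS19}: label blocks of $I$ with codewords, list decode windows of the other string, and find a non-crossing matching in the resulting sparse graph. Charging lost edges to unmatched positions also comes from there, and their use of windows builds on~\cite{BEGHS18}. The combination of block labels with a short repeated synchronization string appears in~\cite{HS18}.

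Our algorithm differs in the order of its steps. It \emph{first} recovers positions modulo a few numbers of size about $\sqrt{\log n}$, a task small enough for table lookup in the manner of~\cite{MP80}. The Chinese remainder theorem then gives positions within blocks of polylogarithmic length. At that point the block labels are free of synchronization errors. They can therefore be short codewords repeated many times, and even a slow list decoder takes constant amortized time per symbol.

Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:linear} gives the repositioning algorithm and proves Theorem~\ref{thm:fast}. Section~\ref{sec:alphabet} reduces the alphabet and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and gives a reduction that also applies beyond equality tests. Section~\ref{sec:codes} treats codes.

\section{Preliminaries and Notation}\label{sec:prelim}
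We write $[n]=\{0,\dots,n-1\}$ and number positions from zero.

\subsection{Non-crossing Matchings}\label{sec:matchings}
A set of pairs $(i,j)$, called \emph{edges}, is \emph{non-crossing} if it can be ordered so that both coordinates strictly increase. A \emph{matching} between strings $X$ and $Y$ is a non-crossing set of edges with $X_i=Y_j$. Its \emph{cost} is the number of unmatched positions, $\cost(M)=|X|+|Y|-2|M|$. The least cost of a matching is $\ED(X,Y)$, and the largest size is $\LCS(X,Y)$.

Fix a matching and cut $X$ into blocks. The \emph{span} of a block is the smallest interval of $Y$ that contains all positions matched into the block. Spans are disjoint and appear in the order of their blocks. If a block has length $B$, has $e$ edges, and has a span of length $s$, then the block and its span together contain $B+s-2e$ unmatched positions.

\begin{definition}[Cover]
A set $G$ of edges is an \emph{$\eps$-cover} for $(I,y)$ if $|M\setminus G|\le\frac\eps2\cost(M)$ for every matching $M$ between $I$ and $y$.
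\end{definition}

\begin{lemma}\label{lem:cover}
Let $y$ be the index part of $S'$ and let $G$ be an $\eps$-cover for $(I,y)$. A largest matching between $S\times I$ and $S'$ that is contained in $G$ has cost at most $(1+\eps)\ED(S\times I,S')$.
\end{lemma}
\begin{proof}
An optimal matching $M$ between $S\times I$ and $S'$ is also a matching between $I$ and $y$. Hence $\cost(M\cap G)=\cost(M)+2|M\setminus G|\le(1+\eps)\cost(M)$.
\end{proof}

\paragraph{Padding.} If the same suffix is appended to $I$ and to $y$, every matching extends to one of equal cost. So an $\eps$-cover for the longer strings restricts to an $\eps$-cover for $(I,y)$. We may therefore build an index of a convenient length $n^+\ge n$, use its first $n$ symbols as $I$, and have the algorithm append the remaining ones to $y$.

\paragraph{The Hunt--Szymanski procedure.} The algorithm of~\cite{HuS77} finds a largest non-crossing subset of $G\subseteq[n]\times[m]$. It scans the edges by increasing $j$, breaking ties by decreasing $i$; we call this \emph{scan order}. It maintains a set $H\subseteq[n]$ whose $k$th smallest element is the least $i$ at which a non-crossing set of $k$ scanned edges can end. For an edge $(i,j)$ with $i\notin H$, it deletes the successor of $i$ from $H$, if there is one, and inserts $i$. No other element changes its rank, so ranks and back pointers take constant time per edge. What remains is $O(|G|)$ membership, successor, insertion, and deletion operations on $H$.

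\subsection{Synchronization Strings}
We need the self-matching property of synchronization strings~\cite{HS17}. Such strings over alphabets of quadratic size were constructed by Cheng et al.~\cite{CHLSW19}. We include a short proof by conditional expectations, because we need the time to be polynomial in both parameters.

\begin{lemma}\label{lem:sync}
For integers $p\ge1$ and $A\ge2$, one can compute in time $\poly(p,A)$ a string $U\in[64A^2]^p$ with the following property. If $K$ is a matching between $U$ and itself, and all coordinates of its edges lie in an interval of length $\ell$, then at most $(\ell-|K|)/(A-1)$ edges $(a,b)\in K$ have $a\ne b$.
\end{lemma}
\begin{proof}
A \emph{chain} is a nonempty self-matching $(a_1,b_1),\dots,(a_k,b_k)$ with $a_s<b_s$ for all $s$. Let $\theta=1-\frac1{4A}$, and let $\Phi_T$ be the sum of the weights $2^k\theta^{(T-a_1)+(a_k-a_1)}$ over all chains in $U_0\cdots U_T$. Then $\Phi_0=0$.

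Suppose $\Phi_T\le1$ and draw $U_{T+1}$ uniformly. The weights of the old chains are multiplied by $\theta$. Each edge $(a,T+1)$ with $a\le T$ joins equal symbols with probability $1/(64A^2)$. On its own, such an edge is a chain of weight $2\theta^{T+1-a}$. Appended to an old chain with $a_k<a$, it multiplies the weight that chain had in $\Phi_T$ by $2\theta^{1+a-a_k}$. Summed over $a$, each of these two expressions is at most $2/(1-\theta)=8A$. Therefore
\[
\mathbb E[\Phi_{T+1}]\le\theta\Phi_T+\frac{8A}{64A^2}(1+\Phi_T)\le1 .
\]
We choose a symbol for which $\Phi_{T+1}\le1$. The potential can be evaluated exactly in polynomial time by dynamic programming over the last edge of a chain.

Bernoulli's inequality gives $\theta^{2A}\ge1/2$. Considering the weight of a chain at time $T=b_k$, we get $1\ge2^k\theta^{2(b_k-a_1)}\ge2^{k-(b_k-a_1)/A}$. So every chain has $b_k-a_1\ge Ak$.

Now split $K$ into maximal runs on which $b-a$ is positive, zero, or negative. If two consecutive edges lie in different runs, both coordinates of the second exceed both coordinates of the first. The runs thus occupy disjoint intervals. A run of $k$ edges occupies at least $Ak$ positions if $b-a\ne0$, and at least $k$ otherwise. If $f$ edges have $a\ne b$, it follows that $\ell\ge Af+(|K|-f)$.
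\end{proof}

\subsection{List Recovery}
We use the Guruswami--Sudan algorithm and a standard Johnson-type bound.

\begin{theorem}[Guruswami and Sudan~\cite{GS99}]\label{thm:GS}
Given $s$ distinct points of $\F^2$, a degree bound $d\ge1$, and a number $\tau>\sqrt{sd}$, one can list all polynomials over the finite field $\F$ of degree at most $d$ that pass through at least $\tau$ of the points, in deterministic time $\poly(s,d,|\F|)$.
\end{theorem}

\begin{lemma}\label{lem:packing}
Consider a family of subsets of a set of size at most $\omega$. Suppose each member has size at least $\mu>0$ and any two share at most $\iota$ elements. If $L$ is a positive integer with $L\mu\ge2\omega$ and $L\iota\le\mu$, the family has fewer than $L$ members.
\end{lemma}
\begin{proof}
The union of $L$ members would have size at least $L\mu-\binom L2\iota>L\mu/2\ge\omega$.
\end{proof}

\section{Linear-Time Edit Distance via Repositioning}\label{sec:linear}

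In this section we prove the following theorem and deduce Theorem~\ref{thm:fast} from it. The value $\bot$ means that no guess is made.

\begin{theorem}\label{thm:reposition}
For every $\eps\in(0,1)$ there is an alphabet $\Gamma$ of size $\poly(1/\eps)$ such that, for every $n$, one can construct a string $I\in\Gamma^n$ in time $O(n)+\poly(1/\eps)$ with the following property. Given $y\in\Gamma^m$, one can compute a map $\pi:[m]\to[n]\cup\{\bot\}$ such that:
\begin{enumerate}
\item[(a)] The set $\{(\pi(j),j):\pi(j)\ne\bot\}$ is an $\eps$-cover for $(I,y)$.
\item[(b)] On any $P$ consecutive positions $j$, the number $\lfloor\pi(j)/P\rfloor$ takes $O(\eps^{-2})$ values. Here $P$ is an integer determined by $n$ and $\eps$, with $\eps^{-2}\log n\le P\le\poly(\eps^{-1}\log n)$.
\end{enumerate}
Computing $\pi$ takes time $O(n+m)$ if $\eps\ge1/\sqrt{\log n}$, and time $(n+m)\poly(1/\eps)$ otherwise.
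\end{theorem}

We write a position as $i=tP+r$ with $r\in[P]$. One part of the index reveals the offset $r$. The other reveals the block number $t$ once the offsets are known.

\subsection{Recovering Positions Modulo a Small Number}\label{sec:residues}
Fix positive integers $p$ and $\Delta$. Take $U$ from Lemma~\ref{lem:sync} with $A=24\Delta^2+1$, and define an infinite string $Z$ of period $2p$ by
\[
Z_i=\bigl(U_{i\bmod p},\ \lfloor i/p\rfloor\bmod2\bigr).
\]
Alternating between two disjoint alphabets is the device behind the synchronization circles of~\cite{CHLSW19}.

Let $M$ be a matching between $Z$ and a finite string $Y$. Its \emph{local cost} $\lc(M)$ counts the unmatched positions of $Y$, together with the unmatched positions of $Z$ that lie between two matched ones. Two such matchings \emph{conflict} at $j$ if they contain edges $(i,j)$ and $(i',j)$ with $i\not\equiv i'\pmod p$. Cheap matchings rarely conflict.

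\begin{lemma}\label{lem:conflict}
If $|Y|\ge2p$, any two matchings $M,M'$ between $Z$ and $Y$ conflict at no more than $(\lc(M)+\lc(M'))/(8\Delta^2)$ positions.
\end{lemma}
\begin{proof}
Let $c=\lc(M)+\lc(M')$. Let $K$ be the set of all $(i,i')$ such that $(i,j)\in M$ and $(i',j)\in M'$ for some $j$. It is a matching between two copies of $Z$, and $|K|\ge|Y|-c$. We may assume $K\ne\emptyset$.

A \emph{hole} is a position in either copy that is unused by $K$ and lies between two used positions of that copy. A hole in the first copy is either counted in $\lc(M)$, or matched by $M$ to a position of $Y$ that is counted in $\lc(M')$. The symmetric statement holds for the second copy. So there are at most $c$ holes.

Cut both copies into blocks of length $p$, and group the edges of $K$ into \emph{cells} according to the pair $(\lfloor i/p\rfloor,\lfloor i'/p\rfloor)$. Reduced modulo $p$, a cell is a self-matching of $U$, and its conflicts are its edges with unequal coordinates. By Lemma~\ref{lem:sync}, each cell has at most $p/(A-1)$ conflicts. If there is only one cell, then $|K|\le p$, so $c\ge p$ and we are done.

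Otherwise, list the cells in order. The two block numbers of a cell have the same parity. From one cell to the next, therefore, either both increase by exactly one, or one of them increases by at least two. Call the latter step a \emph{jump}. Each jump skips its own block of $p$ holes. So at most $2c/p$ cells are next to a jump, and they contain at most $2c/(A-1)$ conflicts.

A cell that is next to no jump shares neither of its blocks with another cell. Say it has $k$ edges. If it is neither the first nor the last cell, each of its blocks contains $p-k$ holes, and we apply Lemma~\ref{lem:sync} with $\ell=p$. If it is the first cell, let $a$ be the least residue among its coordinates. The block in which that residue occurs contains $p-a-k$ holes, and we apply the lemma with $\ell=p-a$. The last cell is symmetric. In each case, the number of conflicts is at most $1/(A-1)$ times the number of holes in the cell's blocks. These cells thus contain at most $c/(A-1)$ conflicts in all. The total is at most $3c/(A-1)=c/(8\Delta^2)$.
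\end{proof}

We next find one assignment of residues that is good for all matchings at once. As in the global decoder of~\cite{HS17}, we assign positions in rounds, one matching per round. To get an error proportional to the cost, each round uses the \emph{cheapest} matching that is not yet served well.

\begin{lemma}\label{lem:residues}
Given $Y$ with $2p\le|Y|<4p$, one can compute in time $\poly(p,\Delta)$ a map $\rho:[|Y|]\to[p]\cup\{\bot\}$ such that every matching $M$ between $Z$ and $Y$ satisfies
\begin{equation}\label{eq:served}
|\{(i,j)\in M:\rho(j)\ne i\bmod p\}|\le\lc(M)/\Delta .
\end{equation}
\end{lemma}
\begin{proof}
Start with every position blank, that is, $\rho\equiv\bot$. In round $t=1,2,\dots$, stop if no matching violates~\eqref{eq:served}. Otherwise take a violating matching $M_t$ of least local cost $c_t$, and set $\rho(j)=i\bmod p$ for each $(i,j)\in M_t$ with $j$ blank. Values are never overwritten, so the set of violating matchings only shrinks. Hence $c_1\le c_2\le\cdots$. After round $1$, at most $c_1$ positions are blank.

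Consider a round $t$ with $2\le t\le2\Delta+1$. If $(i,j)\in M_t$ and $j$ already has a value other than $i\bmod p$, then $M_t$ conflicts at $j$ with the matching that supplied this value. By Lemma~\ref{lem:conflict}, the number of such edges is at most
\[
\sum_{s<t}\frac{c_s+c_t}{8\Delta^2}\le2\Delta\cdot\frac{2c_t}{8\Delta^2}=\frac{c_t}{2\Delta}.
\]
Since $M_t$ violates~\eqref{eq:served}, the round fills more than $c_t/(2\Delta)\ge c_1/(2\Delta)$ blanks. Rounds $2,\dots,2\Delta+1$ would together fill more than $c_1$ blanks, which is impossible. So at most $2\Delta$ matchings are chosen.

It remains to find $M_t$. A violating matching has local cost below $\Delta|Y|$, so its positions in $Z$ lie in an interval of length $(\Delta+1)|Y|$. By periodicity we may assume that the first of them is below $2p$. A dynamic program computes all attainable combinations of first position, last edge, size, and left side of~\eqref{eq:served}. There are $\poly(p,\Delta)$ combinations, and each one determines the local cost.
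\end{proof}

\subsection{Recovering Block Numbers}\label{sec:blocks}
For the rest of Section~\ref{sec:linear}, set
\[
D=\lceil32/\eps\rceil,\qquad V=D^8,\qquad d=\lceil\log(n+2)\rceil .
\]
Let $F$ be a prime between $dV$ and $2dV$, let $\F$ be the field of integers modulo $F$, and let $N=F(F-1)$. For $t\in[2^d]$, let $f_t$ be the polynomial over $\F$ of degree less than $d$ whose coefficients are the bits of $t$.

We concatenate this Reed--Solomon encoding with the hash functions $\varphi_a(u)=(au\bmod F)\bmod V$, $a\in\F\setminus\{0\}$, of~\cite{FKS84}. Distinct $u,u'\in\F$ collide under at most $2(F-1)/V$ of them. Indeed, a collision makes $a(u-u')$ congruent to a nonzero multiple of $V$ of absolute value less than $F$, and each such multiple determines $a$.

Identify $[N]$ with $\F\times(\F\setminus\{0\})$. The \emph{short codeword} of $t$ has the symbol $\varphi_a(f_t(x))$ at coordinate $(x,a)$. For an integer $P\ge N$, let $C(t)\in[V]^P$ be the short codeword repeated periodically up to length $P$. Each coordinate is repeated at most $2P/N$ times. Two short codewords agree on at most a fraction $d/F+2/V\le3/V$ of their coordinates, so
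\begin{equation}\label{eq:distance}
|\{r\in[P]:C(t)_r=C(t')_r\}|\le6P/V\qquad\text{for }t\ne t'.
\end{equation}
For a set $T\subseteq[P]\times[V]$, let $\Lambda(T)$ be the set of all $t\in[2^d]$ such that $(r,C(t)_r)\in T$ for at least $P/D$ values of $r$.

\begin{lemma}\label{lem:recover}
If $|T|\le3DP$, then $|\Lambda(T)|<6D^2$, and $\Lambda(T)$ can be computed with $O(|T|)+\poly(d,D)$ arithmetic operations. The polynomial does not depend on $P$.
\end{lemma}
\begin{proof}
For the size bound, apply Lemma~\ref{lem:packing} with $\omega=3DP$, $\mu=P/D$, $\iota=6P/V$, and $L=6D^2$.

For $x\in\F$, let $T_x$ consist of the pairs $(r,v)\in T$ for which $r\bmod N$ has the form $(x,a)$. Let $T_{x,u}\subseteq T_x$ consist of those with $v=\varphi_a(u)$. Then $|T_{x,u}|\le2P/F$, and $|T_{x,u}\cap T_{x,u'}|\le4P/(VF)$ for $u\ne u'$. Call $(x,u)\in\F^2$ a \emph{candidate point} if
\[
|T_x|\le24D^2P/F\qquad\text{and}\qquad|T_{x,u}|\ge P/(2DF).
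\]
Since $V\ge768D^4$, Lemma~\ref{lem:packing} shows that each $x$ has fewer than $96D^3$ candidate points.

If $t\in\Lambda(T)$, then $\sum_x|T_{x,f_t(x)}|\ge P/D$. The terms smaller than $P/(2DF)$ contribute at most $P/(2D)$, so there are at least $F/(4D)$ other terms. At most $F/(8D)$ values of $x$ have $|T_x|>24D^2P/F$. Thus $f_t$ passes through at least $F/(8D)$ candidate points. This exceeds $\sqrt{96D^3F\cdot d}$, because $F\ge dD^8>6144D^5d$. Hence Theorem~\ref{thm:GS} finds $f_t$.

One pass over $T$ counts its pairs according to $(r\bmod N,v)$. From these $NV$ counters, we can find the candidate points and test each polynomial returned by Theorem~\ref{thm:GS} with $\poly(d,D)$ operations.
\end{proof}

\subsection{The Index and the Algorithm}
Let $h=\max\{D,\lceil\sqrt d\rceil\}$. Fix an absolute integer $\kappa\ge21$ so that each of the following costs $O(h^\kappa)$ operations:
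\begin{itemize}
\item computing a short codeword;
\item the part of Lemma~\ref{lem:recover} that is bounded by $\poly(d,D)$;
\item given a list of fewer than $6D^2$ numbers $t$, tabulating for each $(r,v,\tau)\in[N]\times[V]\times[4D]$ which of them satisfy $C(t)_r=v$ and $t\equiv\tau\pmod{4D}$.
\end{itemize}
None of these costs depends on $P$, so we are still free to choose it. For $s=1,\dots,\kappa$, let $p_s$ be the least power of the $s$th prime that is at least $h$. The numbers $p_s$ are pairwise coprime and are all $\Theta(h)$. Let $P=p_1\cdots p_\kappa$. Then $h^\kappa\le P=O(h^\kappa)$. In particular, $P\ge4h^{20}\ge N$ and $P\ge D^2d\ge\eps^{-2}\log n$.

Let $Z^{(s)}$ be the string of Section~\ref{sec:residues} for $p=p_s$ and $\Delta=\kappa D$. For $i=tP+r$ with $r\in[P]$, define
\[
I_i=\bigl(Z^{(1)}_i,\dots,Z^{(\kappa)}_i,\ C(t)_r,\ t\bmod4D\bigr).
\]
The alphabet has size $\poly(D)$ and does not depend on $n$. We pad as in Section~\ref{sec:matchings} to $\lceil n/P\rceil+1\le2^d$ full blocks of length $P$. This adds between $P$ and $2P$ symbols to both strings, so we may assume $|y|\ge P\ge2p_s$. Let $v_j$ and $\tau_j$ denote the last two components of $y_j$. Algorithm~\ref{alg:reposition} computes $\pi$.

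\begin{algorithm}[ht]
\caption{Repositioning the symbols of $y$}\label{alg:reposition}
\begin{algorithmic}[1]
\For{$s=1,\dots,\kappa$}
\State\label{line:residues} Cut the $s$th component of $y$ into parts with lengths in $[2p_s,4p_s)$. Apply Lemma~\ref{lem:residues} to each part to obtain $\rho_s(j)$ for all $j$.
\EndFor
\State For each $j$, let $\rho(j)\in[P]$ be congruent to $\rho_s(j)$ modulo $p_s$ for all $s$. If some $\rho_s(j)$ is $\bot$, let $\rho(j)=\bot$.
\State Cut $y$ into \emph{pieces} of length $DP$; the last one may be shorter.
\For{each piece $u$}
\State Let the window $W_u$ consist of piece $u$ and its neighboring pieces.
\State $T_u\gets\{(\rho(j),v_j):j\in W_u,\ \rho(j)\ne\bot\}$ and $\Lambda_u\gets\Lambda(T_u)$.
\For{each $j$ in piece $u$ with $\rho(j)\ne\bot$}
\If{exactly one $t\in\Lambda_u$ has $C(t)_{\rho(j)}=v_j$ and $t\equiv\tau_j\pmod{4D}$}\label{line:test}
\State $\pi(j)\gets tP+\rho(j)$
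\EndIf
\EndFor
\EndFor
\State \textbf{return} $\pi$, with unassigned and out-of-range values set to $\bot$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
Any $P$ consecutive positions meet at most two pieces, and $|\Lambda_u|<6D^2$ for each piece. This gives part (b) of Theorem~\ref{thm:reposition}. The next two lemmas prove the rest of that theorem.

\begin{lemma}\label{lem:time}
The construction of $I$ and Algorithm~\ref{alg:reposition} meet the time bounds of Theorem~\ref{thm:reposition}.
\end{lemma}
\begin{proof}
The prime $F$ and one period of each $Z^{(s)}$ are found in time $\poly(h)$. Each block of $I$ then takes time $O(h^\kappa+P)=O(P)$. The total is $O(n)+\poly(h)=O(n)+\poly(1/\eps)$.

Suppose $\eps\ge1/\sqrt{\log n}$, so that $h=O(\sqrt{\log n})$. The parts in Line~\ref{line:residues} have length $O(h)$ over an alphabet of size $O(D^4)$. There are only $2^{O(h\log D)}=n^{o(1)}$ such strings. We tabulate the output of Lemma~\ref{lem:residues} on all of them in time $O(n)$, after which Line~\ref{line:residues} takes constant time per symbol. If instead $\eps<1/\sqrt{\log n}$, then $h=O(1/\eps)$, and applying the lemma directly takes time $\poly(1/\eps)$ per symbol. In both cases, combining the residues takes $O(\kappa)=O(1)$ operations per symbol.

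We form $T_u$ in time $O(|W_u|)$. Duplicates are removed with a $P\times V$ bit array, which is allocated once and cleared by a second pass over the window. Computing $\Lambda_u$ and the table for Line~\ref{line:test} takes time $O(|W_u|+h^\kappa)=O(DP)$. Each test in that line is then one lookup at $(\rho(j)\bmod N,v_j,\tau_j)$. All pieces together take time $O(m)+\poly(h)$.
\end{proof}

\begin{lemma}\label{lem:accuracy}
For every matching $M$ between $I$ and $y$, at most $\frac{11}{D}\cost(M)\le\frac\eps2\cost(M)$ edges $(i,j)\in M$ have $\pi(j)\ne i$.
\end{lemma}
\begin{proof}
Let $c=\cost(M)$. An edge can be lost in three ways.

\emph{1. Its offset is wrong.} Call $(i,j)\in M$ \emph{faulty} if $\rho(j)\ne i\bmod P$. For each $s$, restricting $M$ to the parts in Line~\ref{line:residues} gives matchings with $Z^{(s)}$ whose local costs sum to at most $c$. By Lemma~\ref{lem:residues}, there are at most $\kappa c/\Delta=c/D$ faulty edges.

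\emph{2. Its block is not listed.} Let block $t$ of $I$ have $e_t$ edges and a span of length $s_t$. Call it \emph{sparse} if $e_t<2(P+s_t)/D$. A sparse block and its span contain $P+s_t-2e_t\ge(D/2-2)e_t\ge De_t/4$ unmatched positions. So sparse blocks have at most $4c/D$ edges in all. The blocks in which more than half of the edges are faulty have at most $2c/D$ edges in all.

Call every other block \emph{good}. A good block $t$ has at least $P/D$ non-faulty edges, and $s_t\le De_t/2\le DP/2$. If piece $u$ meets its span, then $W_u$ contains the whole span. The non-faulty edges of the block contribute distinct pairs $(r,C(t)_r)$ to $T_u$, so $t\in\Lambda_u$.

\emph{3. Its block is not the only candidate.} Let $(tP+r,j)$ be a non-faulty edge of a good block, with $j$ in piece $u$. Then $t$ meets the conditions in Line~\ref{line:test}. So $\pi(j)=tP+r$ unless another $t'\in\Lambda_u$ has $C(t')_r=C(t)_r$ and $t'\equiv t\pmod{4D}$. In that case we call the edge \emph{ambiguous}.

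Let $\nu_u$ be the total number of unmatched positions in $W_u$, faulty edges that end in $W_u$, and unmatched positions of $I$ that lie between two positions matched into $W_u$. Each such object is counted for at most three windows. For the last kind, this is because the window must contain the partner of the next matched position of $I$. Hence $\sum_u\nu_u\le3(c+c/D)\le4c$. We claim that piece $u$ has at most $\nu_u/D$ ambiguous edges.

Suppose first that $\nu_u<P/(2D)$. The positions matched into $W_u$ lie in an interval of length at most $3DP+\nu_u$. They therefore lie in at most $3D+2\le4D$ consecutive blocks. All but at most $\nu_u$ elements of $T_u$ have the form $(r,C(t)_r)$ for one of these blocks $t$. By~\eqref{eq:distance}, the codeword of any other number agrees with $T_u$ at no more than $\nu_u+4D\cdot6P/V<P/D$ offsets. So $\Lambda_u$ contains only numbers of these consecutive blocks. They are distinct modulo $4D$, and no edge is ambiguous.

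Suppose next that $\nu_u\ge P/(2D)$. An edge is determined by $t$ and $r$. By~\eqref{eq:distance}, the number of ambiguous edges is at most
\[
|\Lambda_u|^2\cdot\frac{6P}{V}\le\frac{216P}{D^4}\le\frac{P}{2D^2}\le\frac{\nu_u}{D}.
\]
This proves the claim, so at most $4c/D$ edges are ambiguous. Altogether, at most $(1+4+2+4)c/D$ edges are lost.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}
Running the Hunt--Szymanski procedure with a general-purpose successor structure would cost an extra factor $\log\log n$. Part (b) of Theorem~\ref{thm:reposition} lets us avoid it.

\begin{lemma}\label{lem:lis}
Let $G\subseteq[n]\times[m]$ be given in scan order and split into $\beta$ consecutive batches. Cut $[n]$ into blocks of length $B$, and suppose the edges of each batch touch at most $g$ blocks. Then a largest non-crossing subset of $G$ can be found in time
\[
O\left(n+\beta g\log n+|G|\left(1+\frac{\log(B+g)}{\log\log n}\right)\right).
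\]
\end{lemma}
\begin{proof}
We implement the set $H$ of Section~\ref{sec:matchings}. A subset of a universe of size $z$ can be stored in a tree of bit masks with fan-out $\Theta(\log n)$. With an $O(n)$-size table of lowest set bits, the tree supports updates and membership, minimum, and successor queries in time $O(1+\log z/\log\log n)$. We keep one such tree for each block. We also keep a balanced search tree of the numbers of the blocks that contain an element of $H$.

At the start of a batch, we find the blocks it touches, sort them, and remove them from the search tree. These blocks and the gaps around them cut $[n]$ into at most $2g+1$ \emph{zones}. We look up the first nonempty block of each gap, and store the set of nonempty zones in one more tree of bit masks. Apart from reading the batch, this takes time $O(g\log n)$.

During the batch, the successor of $i$ is either in the block of $i$ or is the minimum of the next nonempty zone. Insertions go only to touched blocks. A deletion from a gap always removes the minimum of that gap. If this empties a block, we delete the block from the search tree and look up the next nonempty block of the gap, in time $O(\log n)$. All other work is $O(1)$ operations per edge on trees of bit masks.

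At the end of the batch, we insert the nonempty touched blocks into the search tree. There are at most $\beta g$ such insertions overall, and hence at most $\beta g$ deletions from the search tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Take $I$ from Theorem~\ref{thm:reposition} and compute $\pi$ from the index part of $S'$. Keep the edges $(\pi(j),j)$ that join equal symbols of $S\times I$ and $S'$, which takes at most $m$ equality tests. Find a largest non-crossing subset of them, and delete or insert the symbols it leaves unmatched. Lemma~\ref{lem:cover} gives the approximation factor.

For the running time, apply Lemma~\ref{lem:lis} with $B=P$, $g=O(\eps^{-2})$, and one batch for every $P$ positions of $S'$. Then $\beta g\log n=O(m+\eps^{-2}\log n)$. If $\eps\ge1/\sqrt{\log n}$, then $\log(B+g)=O(\log\log n)$ and the total time is $O(n+m)$. Otherwise $B+g=\poly(1/\eps)$, and the total time is $(n+m)\poly(1/\eps)$.
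\end{proof}

\section{Reducing the Alphabet to $O(1/\eps^2)$ Symbols}\label{sec:alphabet}

We now replace each symbol of the index from Section~\ref{sec:linear} by a word of an inner code. This is a standard way to shrink the alphabet of an insertion-deletion code~\cite{SZ99,GHS20}. The difficulty here is to preserve a multiplicative guarantee. Our inner decoder outputs a single symbol where it sees an intact codeword, and outputs lists only at the remaining positions. One error then causes only $\poly(1/\eps)$ errors in the outer string. We absorb this factor by making the outer index more accurate, which has no effect on the final alphabet.

\subsection{Concatenation with an Inner Code}

\begin{lemma}\label{lem:inner}
Let $D$ be a sufficiently large even integer, let $b=D^2$, and let $Q\le2^{D/2}$. There are $Q$ codewords of length $b$ over an alphabet of size $240D^2$ such that:
\begin{enumerate}
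\item[(i)] No two codewords have a common subsequence of length $D/2$.
\item[(ii)] Every string of length at most $2b$ has a common subsequence of length $D$ with fewer than $b$ codewords.
\item[(iii)] Two occurrences of codewords as substrings of a string never overlap.
\end{enumerate}
Such a code can be found in time $2^{\poly(D,Q)}$.
\end{lemma}
\begin{proof}
Draw $Q$ words independently and uniformly over $q=120D^2$ symbols. A given pair violates (i) with probability at most
\[
\binom b{D/2}^2q^{-D/2}\le(4e^2D^2/q)^{D/2}\le2^{-D}.
\]
So (i) fails with probability at most $\binom Q22^{-D}<1/2$. A random word has a common subsequence of length $D$ with a given string of length $2b$ with probability at most
\[
\binom bD\binom{2b}Dq^{-D}\le(2e^2D^2/q)^D\le2^{-D}.
\]
So (ii) fails with probability at most $q^{2b}Q^b2^{-Db}\le(q^22^{-D/2})^b<1/2$. Exhaustive search therefore finds words that satisfy (i) and (ii). Finally, add to every symbol a bit that is set only at the first position of a codeword. This ensures (iii) and preserves (i) and (ii).
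\end{proof}

\paragraph{The index.} In this section, $D=O(1/\eps)$ is an even integer that is at least $6/\eps+2$ and at least a large absolute constant, and $b=D^2$. By padding, assume $n=bn'$ for an integer $n'\ge4$. Let $J$ be the string of length $n'$ from Theorem~\ref{thm:reposition} with accuracy $\eps'=1/(Db^3)$. Add to each symbol $J_t$ the extra component $t\bmod D$, which the repositioning algorithm ignores.

The alphabet of $J$ has size $Q=\poly(D)$, which is at most $2^{D/2}$ since $D$ is large. Label the codewords of Lemma~\ref{lem:inner} by this alphabet. The index $I$ consists of $n'$ blocks of length $b$, where block $t$ is the codeword with label $J_t$.

\paragraph{The algorithm.} Given $y$ of length $m$, we compute a set $G$ of edges as follows.
\begin{enumerate}
\item Find all occurrences of codewords in $y$. Call a position outside them \emph{stray}. By (iii), the occurrences and the single stray positions partition $y$ into intervals, which we call \emph{units}.
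\item Write a string $y'$ by going through the units from left to right. For an occurrence, write its label. For a stray position $j$, write the labels of all codewords that have a common subsequence of length $D$ with the part of $y$ at distance less than $b$ from $j$. By (ii), each unit writes fewer than $b$ symbols.
\item Apply Theorem~\ref{thm:reposition} to $(J,y')$ to obtain $\pi$.
\item For each position $j'$ of $y'$ with $\pi(j')=t\ne\bot$, add to $G$ all edges $(i,j)$ such that $i$ is in block $t$ and $j$ is within distance $Db$ of the unit that wrote position $j'$.
\end{enumerate}

\begin{lemma}\label{lem:concat}
The set $G$ is an $\eps$-cover for $(I,y)$.
\end{lemma}
\begin{proof}
Let $M$ be a matching between $I$ and $y$ of cost $c$. We build a cheap matching $M'$ between $J$ and $y'$ that accounts for nearly all of $M$.

Let block $t$ have $e_t$ edges and a span of length $s_t$. Call it \emph{dense} if $e_t\ge(b+s_t)/D$. Every other block has $b+s_t-2e_t\ge(D-2)e_t$, so the blocks that are not dense have at most $c/(D-2)$ edges in all.

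\emph{Anchors.} A dense block $t$ has $s_t\le De_t\le Db$. Cut its span into $\lceil s_t/b\rceil\le(b+s_t)/b$ intervals of length at most $b$. One of them receives at least $b/D=D$ edges from the block. If this interval contains a stray position, that position writes $J_t$. Otherwise the interval is covered by at most two occurrences. One of them receives at least $D/2$ edges from the block, so its label is $J_t$ by (i). In both cases, some unit that meets the span writes $J_t$. Fix such a unit and call it the \emph{anchor} of $t$. Since the spans are disjoint and ordered, the anchors are weakly increasing in $t$.

\emph{Shared anchors.} Discard a dense block $t'$ if the preceding dense block $t$ has the same anchor. Such an anchor meets two spans, so it is an occurrence. Hence $J_t=J_{t'}$, and so $t'-t\ge D$. At least $(D-1)b$ positions of $I$ lie strictly between the two blocks, and they can be matched only into the anchor. At least $(D-2)b$ of them are thus unmatched. These stretches are disjoint for different $t'$, so the discarded blocks have at most $c/(D-2)$ edges in all.

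The remaining dense blocks have strictly increasing anchors. Matching each such $t$ to the copy of $J_t$ written by its anchor gives a matching $M'$ between $J$ and $y'$.

\emph{The cost of $M'$.} Call block $t$ \emph{perfect} if $e_t=s_t=b$. Every other block has $b+s_t-2e_t\ge1$, so at most $c$ blocks are imperfect. A perfect block is dense, and its span is an occurrence that meets no other span. It is therefore matched in $M'$ to the one symbol written by that occurrence. A position of $y$ outside the spans of perfect blocks is unmatched or is matched into an imperfect block. There are at most $c+bc$ such positions, and so at most that many other units. It follows that
\[
\cost(M')\le c+b(c+bc)\le2b^2c .
\]

By Theorem~\ref{thm:reposition}(a), at most $\frac{\eps'}2\cdot2b^2c=c/(Db)$ edges $(t,j')\in M'$ have $\pi(j')\ne t$. The corresponding blocks have at most $c/D$ edges of $M$. For every other edge $(t,j')\in M'$, Step~4 puts all edges of block $t$ into $G$, because its span meets the anchor and has length at most $Db$. We conclude that $|M\setminus G|\le3c/(D-2)\le\eps c/2$.
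\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The alphabet of $I$ has size $240D^2=O(1/\eps^2)$. The inner code depends only on $\eps$, has size $\poly(1/\eps)$, and is found in time $2^{\poly(1/\eps)}$. Given this code, $I$ is written in time $O(n)+\poly(1/\eps)$. Since $Q=\poly(D)$, the proof of Lemma~\ref{lem:inner} also shows that a random inner code fails with probability $2^{-\Omega(D)}$.

Given $S$ and $S'$, compute $G$ from the index part of $S'$. Keep the edges that join equal symbols of $S\times I$ and $S'$, and find a largest non-crossing subset. Lemmas~\ref{lem:cover} and~\ref{lem:concat} give the factor $1+\eps$.

Steps~1 and~2 take time $\poly(D)$ per position by trying all codewords. Step~3 takes time $(n+m)\poly(D)$, since $|y'|\le bm$. Each position of $y$ gets $\poly(D)$ edges in Step~4. So $G$ can be listed in scan order and filtered in time $m\poly(D)$.

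For the last step, let $P$ be the parameter of $J$ in Theorem~\ref{thm:reposition}(b). Then $P\ge(\eps')^{-2}\log n'\ge\log n$. Form one batch for every $P$ positions of $y$. The edges of a batch come from at most $P+2Db$ consecutive units, and hence from at most $b(P+2Db)$ consecutive positions of $y'$. By part (b), they touch $\poly(D)$ blocks when $[n]$ is cut into blocks of length $B=bP$. Since $\log B=O(\log D+\log\log n)$, Lemma~\ref{lem:lis} takes time $(n+m)\poly(D)$.
\end{proof}

\section{Lower Bounds for Smaller Alphabets}\label{sec:lower}

An index over $q$ symbols can be made useless on about $n/\sqrt q$ positions. To do so we cycle through its most frequent symbols, as the adversary of Guruswami, Haeupler, and Shahrasbi~\cite{GHS20} does against list decoding.

Let $a=\lceil\sqrt q\rceil$ and $s=\lfloor n/a\rfloor$. The $a$ most frequent symbols $\sigma_1,\dots,\sigma_a$ of $I$ occupy at least $na/q\ge s$ positions. Choose $s$ of these positions, $i_0<\dots<i_{s-1}$. Let $y$ consist of $s$ \emph{periods} $\sigma_1\cdots\sigma_a$, followed by arbitrary symbols up to length $n$. For $u,v\in[s]$, let $j(u,v)$ be the position in period $v$ that holds the symbol $I_{i_u}$. Thus the index allows each $i_u$ to be matched into every period.

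\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
We use an adversary argument in the equality-test model of Aho, Hirschberg, and Ullman~\cite{AHU76}. Let $g=\lfloor n/(2a)\rfloor$. Since $2a\le4\sqrt q\le n$, we have
\[
g\ge\frac n{4a}\ge\frac n{8\sqrt q}\ge2\eps n .
\]
For $z\in[g]$, let $M_z=\{(i_u,j(u,u+z)):u\in[g]\}$. These are $g$ pairwise disjoint matchings between $I$ and $y$, each of size $g$.

Run the algorithm on an input in which $S'$ has index part $y$ and all $2n$ contents are distinct. The edit distance is $2n$, so the output is at least $2n$. Suppose fewer than $g^2/2$ tests are made. Then some $M_z$ has more than $g/2$ edges whose two ends are never compared. For each such edge, replace the content in $S'$ by the content at the other end.

The only pairs of equal contents in the new input are these untested pairs. So the algorithm receives the same answers and gives the same output. But the edit distance is now less than $2n-g\le2n(1-\eps)$, and a correct output is less than $2n$. This contradiction shows that at least $g^2/2\ge n^2/(128q)$ tests are made.
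\end{proof}

\subsection{Beyond Equality Tests}
Theorem~\ref{thm:lower} does not cover algorithms that use randomness or inspect the representation of the contents. For those we have only a reduction. It shows that linear-time schemes with $o(1/\eps^2)$ index symbols would approximate the $\LCS$ of \emph{arbitrary} strings in linear time, to within any fixed fraction of their length.

\begin{theorem}
Let $R,\ell$ be positive integers and $n=\lceil\sqrt q\rceil R\ell$. With one call to an $\eps$-indexing scheme of length $n$ over $q$ symbols, and $O(n+q)$ further time, one can estimate the $\LCS$ of any two strings $X,Y$ of length $\ell$ to within $(2\eps\sqrt q+1/R)\ell$.
\end{theorem}
\begin{proof}
Here $s=R\ell$. Obtain $X^*$ and $Y^*$ of length $s$ by replacing each symbol $x$ with $(x,1)\cdots(x,R)$. Then $\LCS(X^*,Y^*)=R\LCS(X,Y)$, where the upper bound follows by considering each second component separately. Let $S$ have $X^*_u$ at position $i_u$ and a new symbol elsewhere. Let $S'$ have index part $y$, and content $Y^*_v$ throughout period $v$. Write $\lambda=\LCS(S\times I,S')$.

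Mapping $(u,v)$ to $(i_u,j(u,v))$ shows that $\lambda\ge R\LCS(X,Y)$. Conversely, take a matching between $S\times I$ and $S'$ and keep the first edge in each period. This gives a matching between $X^*$ and $Y^*$. A dropped edge has the same content as the edge before it, so its value of $u$ is larger by at least $R$. At most $s/R=\ell$ edges are therefore dropped, and $\lambda\le R\LCS(X,Y)+\ell$.

The scheme overestimates the edit distance by at most $2\eps n$, so it determines $\lambda$ to within $\eps n\le2\eps\sqrt q\,R\ell$. Dividing by $R$ gives the estimate.
\end{proof}

\section{Linear-Time Insertion-Deletion Codes}\label{sec:codes}

\subsection{From Repositioning to Decoding}
We feed Theorem~\ref{thm:reposition} into the reductions of Haeupler and Shahrasbi~\cite{HS17} and of Haeupler, Shahrasbi, and Sudan~\cite{HSS18}. An erasure counts as one \emph{half-error} and a substitution as two. A code of length $n$ is \emph{$(\alpha,\ell,L)$-list recoverable} if, for any $n$ sets of size at most $\ell$, at most $L$ codewords have their $i$th symbol in the $i$th set for at least $\alpha n$ positions $i$. We write $\mathcal C\times I=\{x\times I:x\in\mathcal C\}$.

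\begin{theorem}\label{thm:conversion}
Let $\mathcal C\subseteq\Sigma^n$, $\eps,\delta\in(0,1)$, and $\gamma\ge0$.
\begin{enumerate}
\item[(a)] Suppose $\mathcal C$ corrects $(1+\eps)k$ half-errors, where $k\le n$. Let $I$ be the string of Theorem~\ref{thm:reposition} with accuracy $\eps$. Then $\mathcal C\times I$ corrects $k$ insertions and deletions.
\item[(b)] Suppose $\mathcal C$ is $(1-\delta-\eps,\,2(1+\gamma)/\eps,\,L)$-list recoverable. Let $I$ have accuracy $\eps/(1+\gamma)$. Then $\mathcal C\times I$ is list decodable from $\delta n$ deletions and $\gamma n$ insertions with list size $L$.
\end{enumerate}
Decoding takes one call to the decoder of $\mathcal C$, plus time $n\poly(1/\eps)$ in (a) and $n\poly((1+\gamma)/\eps)$ in (b).
\end{theorem}
\begin{proof}
Compute $\pi$ from the index part $y$ of the received word. Let $M$ be the matching between $I$ and $y$ formed by the symbols that survived the channel, and let $M_0=\{(i,j)\in M:\pi(j)=i\}$.

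(a) We have $\cost(M_0)\le(1+\eps)\cost(M)\le(1+\eps)k$. If exactly one $j$ has $\pi(j)=i$, put the $j$th received content at position $i$. Otherwise put an erasure there. Call a received position \emph{extra} if it is unmatched in $M_0$.

A position $i$ that is matched in $M_0$ is correct unless an extra position maps to it, in which case it is erased. A position $i$ that is unmatched in $M_0$ costs one half-error if no extra position maps to it, and at most two otherwise. The number of half-errors is thus at most $\cost(M_0)$, and the decoder of $\mathcal C$ succeeds.

(b) Here $|M|\ge(1-\delta)n$ and $\cost(M)\le(1+\gamma)n$, so $|M_0|\ge(1-\delta-\eps/2)n$. Let the $i$th set consist of the received contents at the positions in $\pi^{-1}(i)$. The sets have total size at most $(1+\gamma)n$, so at most $\eps n/2$ of them are larger than $2(1+\gamma)/\eps$. Replace those by empty sets. At least $(1-\delta-\eps)n$ sets still contain the transmitted symbol, and list recovery finds the codeword.
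\end{proof}

\subsection{Codes Approaching the Singleton Bound}

\begin{theorem}[Guruswami and Indyk~{\cite[Theorem 3]{GI05}}]\label{thm:GI}
For every $r\in(0,1)$ and all sufficiently small $\eta>0$, there is an explicit family of codes of rate $r$, over an alphabet of size $2^{O(\eta^{-4}r^{-1}\log(1/\eta))}$, that can be encoded in linear time and decoded from $(1-r-\eta)n$ half-errors in linear time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
We may assume that $\eps$ is small in terms of $\delta$, and in particular that $\eps<1-\delta$. Take the code of Theorem~\ref{thm:GI} with $r=1-\delta-\eps/2\ge(1-\delta)/2$ and $\eta=\eps/4$. It corrects $(\delta+\eps/4)n\ge(1+\eps/4)\delta n$ half-errors. Take $I\in\Gamma^n$ from Theorem~\ref{thm:reposition} with accuracy $\eps/4$.

Stack just enough independent codewords, symbol by symbol, for the resulting alphabet $\Sigma$ to satisfy $\log|\Sigma|\ge(4/\eps)\log|\Gamma|$. This preserves the rate, the number of correctable half-errors, and the linear running times. Call the resulting code $\mathcal C$.

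By Theorem~\ref{thm:conversion}(a), the code $\mathcal C\times I$ corrects $\delta n$ insertions and deletions in time $O_{\delta,\eps}(n)$. Encoding also takes linear time, including the construction of $I$. The rate is at least $r/(1+\eps/4)>1-\delta-\eps$. Since $\log|\Gamma|=O(\log(1/\eps))$, the alphabet has the stated size.
\end{proof}

\end{document}
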